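\documentclass[10pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\numberwithin{equation}{section}

\def\ci{\perp\!\!\!\perp}

\title[A short proof of the Rank PC error bound]{A short proof of the
  error bound for the Rank PC algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  The Rank PC algorithm estimates the Markov equivalence class of an
  acyclic directed graph by thresholding partial correlations computed
  from ranks.  Harris and Drton bounded its probability of error in
  Gaussian copula models by following estimation errors through a
  matrix inversion and a subsequent normalization.  We give a proof
  that needs neither step.  It rests on one elementary identity: for a
  partial correlation $\rho$, the number $(1+\rho)/(1-\rho)$ is the
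  ratio of the minima of the covariance quadratic form over two fixed
  sets.  The shorter argument also gives a stronger bound, in which
  the fourth power of a minimal eigenvalue is replaced by its square.
\end{abstract}

\keywords{Gaussian copula, graphical model, partial correlation, PC
  algorithm, rank correlation, Schur complement}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $X=(X_v)_{v\in V}$ be a random vector whose coordinates are
indexed by the $p$ nodes of a directed acyclic graph (DAG) $G=(V,E)$.
Graphical modeling relates conditional independence in $X$ to the
combinatorial notion of d-separation in $G$; see \cite{spirtes:2000}.
The distribution of $X$ is called \emph{faithful} to $G$ when the two
notions agree, so that for disjoint sets $J,K,S\subseteq V$, the
relation $X_J\ci X_K\,\vert\,X_S$ holds exactly when $S$ d-separates
$J$ from $K$.  The DAGs that have the same d-separations as $G$ make
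up its Markov equivalence class.  This class is represented by the
union of its members, a partially directed graph $C(G)$ known as the
CPDAG.

The PC algorithm recovers $C(G)$ from a sequence of queries, each
asking whether two nodes $u,v$ are d-separated by a set
$S\subseteq V\setminus\{u,v\}$.  We need only the following standard
fact about it, in which $\deg(G)$ is the largest number of neighbors
of a node.  Correctness is due to \cite[Thm.~5.1]{spirtes:2000} and
\cite{meek:1995}, and the bound on $|S|$ is in
\cite[Prop.~1]{Kalisch:2007}.

\begin{theorem}
  \label{thm:pc}
  If its queries are answered according to d-separation in a DAG $G$,
  then the PC algorithm asks only about sets with $|S|\le\deg(G)$, and
  it returns $C(G)$.
\end{theorem}

For normal distributions, the queries are settled by partial
correlations.  Let $\Psi$ be a positive definite matrix indexed by
$I=T\cup S$, where $T=\{u,v\}$ is disjoint from $S$.  Under
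$N(0,\Psi)$, the conditional covariance matrix of the coordinates in
$T$ given those in $S$ is the Schur complement
\begin{equation}
  \label{eq:schur}
  \Gamma \;=\; \Psi_{T,T}-\Psi_{T,S}(\Psi_{S,S})^{-1}\Psi_{S,T}
  \;=\;
  \begin{pmatrix}
    \sigma_u^2 & \rho\,\sigma_u\sigma_v\\
    \rho\,\sigma_u\sigma_v & \sigma_v^2
  \end{pmatrix},
\end{equation}
with $\sigma_u,\sigma_v>0$ and $|\rho|<1$.  (Here and below, terms
involving $S$ are dropped if $S=\emptyset$.)  The number $\rho$ is the
\emph{partial correlation} of $u$ and $v$ given $S$.  The familiar
formulas in terms of $\Psi^{-1}$ or of a recursion on $S$ produce the
same number.  When $\Psi=\Sigma_{I,I}$ for a positive definite matrix
$\Sigma\in\mathbb{R}^{V\times V}$, we denote it by $\rho_{uv\vert S}$.

Kalisch and B\"uhlmann \cite{Kalisch:2007} proved that for Gaussian
data, tests based on sample partial correlations make the PC algorithm
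consistent in high dimensions.  Harris and Drton \cite{Harris:2012}
used rank correlations to extend this conclusion to the following
family, whose name comes from \cite{Liu:2009}; see also the journal
version \cite{Harris:2013}.

\begin{definition}
  \label{def:npn}
  A random vector $X$ has the nonparanormal, or Gaussian copula,
  distribution $\mathit{NPN}(h,\Sigma)$ if it is distributed as
  $(h_v(Z_v))_{v\in V}$, where each $h_v:\mathbb{R}\to\mathbb{R}$ is
  strictly increasing and $Z\sim N(0,\Sigma)$ for a positive definite
  correlation matrix $\Sigma$.
\end{definition}

Each $h_v(Z_v)$ generates the same $\sigma$-algebra as $Z_v$, so $X$
and $Z$ have the same conditional independences.  If
$\mathit{NPN}(h,\Sigma)$ is faithful to $G$, it follows that
\begin{equation}
  \label{eq:dsep}
  S \text{ d-separates } u \text{ and } v
  \quad\iff\quad \rho_{uv\vert S}=0.
\end{equation}

Our aim is to give a simpler proof of the main theorem of
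\cite{Harris:2012}, a finite-sample bound on the probability that the
rank-based algorithm misses $C(G)$.  We keep the outer frame of the
original proof, namely Theorem~\ref{thm:pc} and a union bound over the
entries of the estimated correlation matrix.  The real work is the
passage from these entries to partial correlations.  In
\cite{Harris:2012} it takes three lemmas: a perturbation bound for
matrix inverses, a lower bound on the diagonal of an inverse
correlation matrix, and a perturbation bound for a normalized
off-diagonal entry.  We replace all three by an identity that is
proved by completing squares.

Section~\ref{sec:rank-correlation} records the one property of rank
correlations that is used.  Section~\ref{sec:rank-PC} states the error
bound as Theorem~\ref{thm:main}, deduces consistency, and compares
both with earlier results.  The identity and the proof of
Theorem~\ref{thm:main} are in Section~\ref{sec:proofs}, and
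Section~\ref{sec:conclusion} concludes.  An appendix covers the
variant of the tests that is common in software.

\section{Rank correlations}
\label{sec:rank-correlation}

Consider $n$ independent observations from $\mathit{NPN}(h,\Sigma)$,
and let $\hat\rho^{\,\mathrm{Sp}}_{uv}$ and $\hat\tau_{uv}$ be the
sample versions of Spearman's and Kendall's coefficients for
coordinates $u$ and $v$.  Being functions of ranks, they are
unaffected by $h$.  The entry $\Sigma_{uv}$ may be estimated by
\[
  \hat\Sigma_{uv}
  =2\sin\Big(\frac{\pi}{6}\,\hat\rho^{\,\mathrm{Sp}}_{uv}\Big)
  \qquad\text{or}\qquad
  \hat\Sigma_{uv}=\sin\Big(\frac{\pi}{2}\,\hat\tau_{uv}\Big).
\]
For either choice, the concentration results of \cite{Liu:2012}
provide absolute constants $0<A,B<\infty$ such that
\begin{equation}
  \label{eq:tail}
  \mathbb{P}\big(\,|\hat\Sigma_{uv}-\Sigma_{uv}|>\epsilon\,\big)
  \;\le\; A\exp(-Bn\epsilon^2)
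  \qquad\text{for all } u\ne v \text{ and } \epsilon>0.
\end{equation}
As in \cite{Harris:2012}, we take \eqref{eq:tail} as the standing
assumption.  From now on, $\hat\Sigma$ is any symmetric estimator with
unit diagonal that satisfies it.  The matrix $\hat\Sigma$ need not be
positive definite.

\section{Rank PC algorithm}
\label{sec:rank-PC}

Let $\hat\rho_{uv\vert S}$ be the partial correlation computed from
$\hat\Sigma_{I,I}$, where $I=\{u,v\}\cup S$.  Given a threshold
$\gamma\in[0,1]$, the Rank PC (RPC) algorithm of \cite{Harris:2012}
runs the PC algorithm with the rule
\begin{equation}
  \label{eq:test}
  \text{declare $u$ and $v$ d-separated by $S$}
  \quad\iff\quad |\hat\rho_{uv\vert S}|\le\gamma .
\end{equation}
Its output is denoted $\hat C_\gamma(G)$.  Our results hold however
the algorithm treats a query for which $\hat\Sigma_{I,I}$ fails to be
positive definite.

The error bound involves two features of $\Sigma$.  For an integer
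$q\ge2$, put
\begin{align*}
  c_{\min}(\Sigma,q) &:= \min\big\{\,|\rho_{uv\vert S}| \::\:
    |S|\le q-2,\ \rho_{uv\vert S}\ne0\,\big\},\\
  \lambda_{\min}(\Sigma,q) &:= \min\big\{\,\lambda_{\min}(\Sigma_{I,I})
    \::\: I\subseteq V,\ 1\le |I|\le q\,\big\},
\end{align*}
where $\lambda_{\min}(\cdot)$ is the smallest eigenvalue.  The first
number lies in $(0,1)$ and the second in $(0,1]$.  (If all the partial
correlations in question vanish, any number in $(0,1)$ may serve as
$c_{\min}$.)  In \cite{Harris:2012} the minima run over principal
submatrices of size exactly $q\le p$.  This gives the same values,
because enlarging $I$ neither removes a partial correlation nor raises
the smallest eigenvalue.

\begin{theorem}[Error bound]
  \label{thm:main}
  Suppose that $\mathit{NPN}(h,\Sigma)$ is faithful to a DAG $G$ on
  $p$ nodes, and that $\hat\Sigma$ is computed from $n$ independent
  observations and satisfies \eqref{eq:tail}.  Set $q=\deg(G)+2$,
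  $c=c_{\min}(\Sigma,q)$ and $\lambda=\lambda_{\min}(\Sigma,q)$.  Then
  the threshold $\gamma=c/2$ gives
  \[
    \mathbb{P}\big(\,\hat C_\gamma(G)\ne C(G)\,\big)
    \;\le\; \frac{A}{2}\,p^2
    \exp\left(-\frac{B\lambda^2nc^2}{4q^2}\right).
  \]
\end{theorem}

Theorem~2 of \cite{Harris:2012} asserts that, if also $n>q$, some
threshold achieves the bound
\[
  \frac{A}{2}\,p^2\exp\left(-\frac{B\lambda^4nc^2}{36q^2}\right).
\]
Since $\lambda\le1$, that result is contained in
Theorem~\ref{thm:main}.  The gain in the exponent carries over to the
asymptotic statement.

\begin{corollary}[Consistency]
  \label{cor:consistency}
  For each $n$, let $G_n$ and $\Sigma_n$ be as in
  Theorem~\ref{thm:main}, with parameters $p_n,q_n,c_n,\lambda_n$ and
  with $A,B$ not depending on $n$.  Assume that
  \[
    \log p_n=O(n^a),\qquad q_n=O(n^b),\qquad
    1/c_n=O(n^d),\qquad 1/\lambda_n=O(n^f)
  \]
  for constants $a,b,d,f\ge0$ with $a+2b+2d+2f<1$.  Then RPC with
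  threshold $c_n/2$ returns $C(G_n)$ with probability tending to one.
\end{corollary}

\begin{proof}
  There are constants $M,M'>0$ such that, for large $n$, the bound in
  Theorem~\ref{thm:main} is at most
  $\frac{A}{2}\exp(Mn^a-M'n^{1-2b-2d-2f})$, which tends to zero.
\end{proof}

The corresponding condition in \cite[Cor.~1]{Harris:2012} is
$a+2b+2d+4f<1$.  For Gaussian data, Kalisch and B\"uhlmann
\cite{Kalisch:2007} need only $b+2d<1$ in our notation, assuming that
$p_n$ grows polynomially and that partial correlations stay bounded
away from $\pm1$.  They use the exact distribution of sample partial
correlations, and we do not match their dependence on the degree.  In
later work, Nandy, Hauser and Maathuis \cite{Nandy:2018} carried the
rank-based estimators of Harris and Drton over to score-based search,
and Sondhi and Shojaie \cite{Sondhi:2019} controlled sample partial
correlations of sub-Gaussian data by way of the recursion on $S$.

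\section{Proof of the error bound}
\label{sec:proofs}

If a positive quadratic form is changed by a small relative amount,
then so is its minimum over any fixed set.  We therefore express a
partial correlation through such minima.

\begin{lemma}[Partial correlation from two minima]
  \label{lem:ratio}
  Let $\Psi$ be a positive definite matrix indexed by
  $I=\{u,v\}\cup S$, and let $\rho$ be its partial correlation of $u$
  and $v$ given $S$.  Then the minima
  \[
    m_\pm(\Psi):=\min\big\{\,x^\top\Psi x \::\:
    x\in\mathbb{R}^I,\ x_ux_v=\pm1\,\big\}
  \]
  exist, are positive, and satisfy
  \[
    \frac{m_+(\Psi)}{m_-(\Psi)}=\frac{1+\rho}{1-\rho}.
  \]
\end{lemma}

\begin{proof}
  Use the notation of \eqref{eq:schur}, and put
  $w=x_S+(\Psi_{S,S})^{-1}\Psi_{S,T}\,x_T$.  If $x_ux_v=\pm1$, then
  completing squares gives
  \begin{align*}
    x^\top\Psi x
    &= w^\top\Psi_{S,S}\,w+x_T^\top\Gamma x_T\\
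    &= w^\top\Psi_{S,S}\,w+\big(\sigma_u|x_u|-\sigma_v|x_v|\big)^2
      +2\sigma_u\sigma_v(1\pm\rho).
  \end{align*}
  The first two terms in the last line are nonnegative.  Both vanish
  if we take $x_u=\sqrt{\sigma_v/\sigma_u}$ and $x_v=\pm1/x_u$, and
  then choose $x_S$ to make $w=0$.  Hence
  $m_\pm(\Psi)=2\sigma_u\sigma_v(1\pm\rho)$.
\end{proof}

Half the logarithm of the ratio in Lemma~\ref{lem:ratio} is Fisher's
transform
\[
  z(\rho)=\frac12\log\frac{1+\rho}{1-\rho}
  =\rho+\frac{\rho^3}{3}+\frac{\rho^5}{5}+\cdots,
  \qquad |\rho|<1.
\]
The series shows that $z$ is odd and strictly increasing, and that
$z(k\gamma)>k\,z(\gamma)$ whenever $k>1$ and $0<k\gamma<1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\epsilon=\gamma\lambda/q$.  By \eqref{eq:tail} and a union
  bound over pairs of nodes, the probability that some entry of
  $\hat\Sigma-\Sigma$ exceeds $\epsilon$ in absolute value is at most
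  $\frac{A}{2}p^2\exp(-Bn\epsilon^2)$, which is the claimed bound.
  Assume that no entry does.  By Theorem~\ref{thm:pc}, it suffices to
  show that \eqref{eq:test} then answers every query with $|S|\le q-2$
  correctly.

  Fix such a query, and let $I=\{u,v\}\cup S$, $\Psi=\Sigma_{I,I}$ and
  $\hat\Psi=\hat\Sigma_{I,I}$.  For all $x\in\mathbb{R}^I$, the
  Cauchy--Schwarz inequality and the definition of $\lambda$ give
  \begin{equation}
    \label{eq:relative}
    \big|x^\top\hat\Psi x-x^\top\Psi x\big|
    \;\le\;\epsilon\Big(\sum_{i\in I}|x_i|\Big)^2
    \;\le\;\epsilon q\,x^\top x
    \;\le\;\gamma\,x^\top\Psi x .
  \end{equation}
  As $\gamma<1$, the matrix $\hat\Psi$ is positive definite.  Taking
  minima, we see that both ratios $m_\pm(\hat\Psi)/m_\pm(\Psi)$ lie in
  $[1-\gamma,1+\gamma]$.  By Lemma~\ref{lem:ratio},
  \begin{equation}
    \label{eq:z-bound}
    \big|z(\hat\rho_{uv\vert S})-z(\rho_{uv\vert S})\big|
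    \;=\;\frac12\left|\log\frac{m_+(\hat\Psi)}{m_+(\Psi)}
      -\log\frac{m_-(\hat\Psi)}{m_-(\Psi)}\right|
    \;\le\; z(\gamma).
  \end{equation}
  If $\rho_{uv\vert S}=0$, this says that
  $|\hat\rho_{uv\vert S}|\le\gamma$.  Otherwise
  $|\rho_{uv\vert S}|\ge c=2\gamma$, so that
  $|z(\hat\rho_{uv\vert S})|\ge z(2\gamma)-z(\gamma)>z(\gamma)$ and
  thus $|\hat\rho_{uv\vert S}|>\gamma$.  In view of \eqref{eq:dsep},
  the answer is correct in both cases.
\end{proof}

The ingredients of this argument are classical.  The first line of the
computation in Lemma~\ref{lem:ratio} is the usual description of a
Schur complement by partial minimization \cite[\S A.5.5]{Boyd:2004},
and the second is the inequality of arithmetic and geometric means.
For $S=\emptyset$, the implication from \eqref{eq:relative} to
\eqref{eq:z-bound} is the generalized Wielandt inequality on the
distortion of angles \cite{Wielandt:1953,Bauer:1960}, in the form
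given by Lin and Sinnamon \cite[Thm.~2.4]{Lin:2012}; note that
$z(\cos\varphi)=-\log\tan(\varphi/2)$.  For general $S$, it could also
be deduced by applying their theorem to $\Psi^{-1}$ and
$\hat\Psi^{-1}$.  We thus claim no novelty for that implication.  Our
contribution is its direct derivation from Lemma~\ref{lem:ratio}, a
formula we have not seen stated elsewhere, and its use for the PC
algorithm.

\section{Conclusion}
\label{sec:conclusion}

The error bound of Harris and Drton follows from the fact that
Fisher's transform of a partial correlation is half the log-ratio of
two minima of a quadratic form.  This view also explains the better
dependence on $\lambda$.  Entrywise errors of size $\epsilon$ give a
bound of order $q\epsilon/\lambda^2$ for the error in the inverse
matrix, which is the quantity controlled in \cite{Harris:2012}.  To
control a partial correlation, it is enough to know the relative error
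in the quadratic form, and this is at most $q\epsilon/\lambda$.

The proof shows that all tests with $|S|\le\deg(G)$ are correct on a
single event.  It therefore applies to any other procedure that finds
$C(G)$ from queries of this size.  Since the RPC algorithm itself is
unchanged, the simulations in \cite{Harris:2012,Harris:2013} remain
the reference for its empirical behavior.

\appendix

\section{Sample size adjustment}

Implementations commonly replace \eqref{eq:test} by the rule that
declares d-separation when
\begin{equation}
  \label{eq:fisher-test}
  \sqrt{n-|S|-3}\;\big|z(\hat\rho_{uv\vert S})\big|
  \;\le\;\Phi^{-1}(1-\alpha/2),
\end{equation}
where $\Phi$ is the $N(0,1)$ distribution function.  Consistency under
this rule is proved in the appendix of \cite{Harris:2012}.  Because
\eqref{eq:z-bound} is already on Fisher's scale, that argument
shortens as well.  In the setting of Theorem~\ref{thm:main}, let
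$n\ge2q$ and choose $\alpha$ as in \cite{Harris:2012}, so that
$\Phi^{-1}(1-\alpha/2)=\sqrt{n-3}\,z(c/3)$.  We claim that the PC
algorithm with the tests \eqref{eq:fisher-test} errs with probability
at most
\[
  \frac{A}{2}\,p^2\exp\left(-\frac{B\lambda^2nc^2}{9q^2}\right).
\]
In particular, it is consistent under the assumptions of
Corollary~\ref{cor:consistency}, which force $n\ge2q_n$ for large $n$.

\begin{proof}
  The derivation of \eqref{eq:z-bound} is valid for every
  $\gamma\in(0,1)$, and we take $\gamma=c/3$.  Then \eqref{eq:z-bound}
  holds for all queries with $|S|\le q-2$, outside an event whose
  probability is at most the stated bound.  The rule
  \eqref{eq:fisher-test} compares $|z(\hat\rho_{uv\vert S})|$ with
  $\theta z(\gamma)$, where $\theta^2=(n-3)/(n-|S|-3)$.  Since
  $|S|<(n-3)/2$, we have $1\le\theta<2$.  If $\rho_{uv\vert S}=0$,
  then $|z(\hat\rho_{uv\vert S})|\le z(\gamma)$.  If not, then
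  $|z(\hat\rho_{uv\vert S})|\ge z(3\gamma)-z(\gamma)>2z(\gamma)$.  All
  these queries are therefore answered correctly, and
  Theorem~\ref{thm:pc} applies.
\end{proof}

\end{document}
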